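\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\sump}{\sideset{}{'}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Small Parry numbers and non-sofic beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Parry number $\beta$ of degree $d$ satisfies
$\beta^d(\beta-1)\ge 1-o(1)$, where the constant $1$ is best possible.
We also find the smallest simple Parry number of degree at most $d$, and all
Parry roots of $x^n-x^k-1$. The last section classifies the Parry roots
tending to $1$ of $x^nf(x)-g(x)$.
\end{abstract}
\maketitle

\section{Beta expansions}

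For a real $\beta>1$ put $T(x)=\beta x-\lfloor\beta x\rfloor$. The digits
$c_j=\lfloor\beta T^{j-1}(1)\rfloor$ give the {\it greedy expansion}
$1=\sum_{j\ge1}c_j\beta^{-j}$. One calls $\beta$ a {\it Parry number} if
$(c_j)$ is eventually periodic, and a {\it simple Parry number} if it is
eventually zero. These conditions mean that the beta shift is sofic,
respectively of finite type. Pisot numbers are Parry numbers \cite{Be,Sc}, and
Parry numbers are Perron numbers \cite{Pa}. Solomyak \cite{So} determined the
closure of the set of their other conjugates.

Akiyama \cite{Ak} proved, with the aid of a computer, that the root $\beta_n>1$
of $x^n-x-1$ is a Parry number only for $n=2,3$. He also treated a class of
polynomials $x^n-G(x)$ for large $n$, and suggested an extension to
$x^nf(x)-g(x)$. Hichri and Smyth later showed that non-Parry Perron numbers
are dense, using conjugates outside Solomyak's region (see \cite{HH}). Hare and
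Hichri \cite{HH}, who study powers of Perron numbers, cite Akiyama's as the
only known infinite non-Parry family whose conjugates are inside the region.

We show that $\beta_n$ fails to be a Parry number because it is too small for
its degree, and we locate the threshold.

\begin{theorem}\label{Main}
For each $\varepsilon>0$ there is a constant $C$ such that every Parry number
$\beta$ of degree $d$ satisfies
$$
\beta^d(\beta-1)\ge 1-Cd^{-1/2+\varepsilon}.
$$
\end{theorem}

For comparison, $\beta_n^n(\beta_n-1)=\beta_n^2-1$ tends to $0$. Let
$\theta_n>1$ be the root of $x^n-x^{n-1}-1$. It is a simple Parry number and
$\theta_n^n(\theta_n-1)=\theta_n\to1$, so the constant $1$ is best possible.
It follows that the smallest Parry number of degree at most $d$ is
$$
1+\frac{\log d-\log\log d+o(1)}{d}.
$$
For Perron numbers the distance to $1$ has order $1/d$, by Dimitrov's theorem
\cite{Di} and the example $\beta_d$. In two cases we have bounds with no error
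term.

\begin{theorem}\label{Expl}
Let $\beta$ be a Parry number of degree $d$.
\begin{enumerate}
\item If $\beta$ is simple, then $\beta\ge\theta_d$, unless
$d\equiv3\pmod 6$ and $\beta=\theta_{d+2}$.
\item If $1/\beta$ is not a conjugate of $\beta$, then $\beta\ge\theta_{2d-1}$.
\end{enumerate}
\end{theorem}

For $n\equiv5\pmod6$ the polynomial $x^n-x^{n-1}-1$ is divisible by $x^2-x+1$.
Hence the smallest simple Parry number of degree at most $d$ is $\theta_{d+2}$
if $d\equiv3\pmod 6$, $\theta_{d+1}$ if $d\equiv4\pmod 6$, and $\theta_d$
otherwise. The method also extends Akiyama's theorem to every middle exponent,
without numerical computation.

\begin{cor}\label{Tri}
Let $1\le k<n$. The root $\beta>1$ of $x^n-x^k-1$ is a Parry number if and
only if $k=n-1$ or $(n,k)=(3,1)$.
\end{cor}

The main step towards Theorem \ref{Main} is to prove that, when the degree is
small, a long chain of zeros of $1-\sum c_jz^j$ consists of inverses of
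conjugates of $\beta$. These zeros were studied under the name
{\it lenticular} by Verger-Gaugry and Dutykh \cite{VG,DV}. The preprint
\cite{VG} claims such an identification in connection with Lehmer's problem,
and a resulting degree bound with a non-optimal constant. The paper \cite{DV}
concerns the factorization of $1-\sum c_jz^j$ when the sum is finite. We use no
result of either. Our tools are congruences for power sums, which were applied
to small algebraic integers in \cite{Do,Di}, and the discriminant estimate
familiar from equidistribution \cite{Bi}. Theorem \ref{Expl} rests on
Ljunggren's device of reversing one factor \cite{Lj}, in the form used for
$0,1$-polynomials by Filaseta \cite{Fi}.

We write $A\asymp B$ when $A=O(B)$ and $B=O(A)$. For a polynomial $P$ we put
$P^*(z)=z^{\deg P}P(1/z)$.

\section{Proof}

Both theorems are trivial for $\beta\ge2$. So let $\beta<2$ be a Parry number
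of degree $d\ge2$, and put
$$
S=\{j\mid c_j=1\},\qquad F(z)=1-\sum_{s\in S}z^s,\qquad
P(z)=\prod_\gamma(1-\gamma z),
$$
where $\gamma$ runs over the conjugates of $\beta$, including $\beta$. The
first element of $S$ is $1$. The second, denoted by $m$, is determined by
\begin{equation}\label{m}
\beta^{m-2}(\beta-1)<1\le\beta^{m-1}(\beta-1).
\end{equation}
In particular $\beta\ge\theta_m$, and our task is to bound $m$ in terms of $d$.
Since $T^s(1)\le\beta-1$ for $s\in S$, {\it distinct elements of $S$ differ by
at least $m-1$}.

If $p$ is an eventual period of $(c_j)$, then $(1-z^p)F$ is an integer
polynomial divisible by $P$. So the rational function $F$ vanishes at every
zero of $P$. The sequence $(c_j)$ is not purely periodic, because $T^p(1)<1$.
Hence $(1-z^p)F$ has leading coefficient $\pm1$, and $\beta$ is a unit.

In the rest of this section we assume $d\le2m$ and let $m\to\infty$. All
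estimates are uniform in $\beta$. Put $L=\log m$ and
$\tau_j=\sum_\gamma\gamma^j$. From (\ref{m}) we get $m\log\beta\sim L$ and
$|\gamma|\le\beta\le m^{1/m}$.

\begin{lemma}\label{Zeros}
In the unit disk, $F$ has zeros $z_k=\exp(-\sigma_k/m)$ for $|k|\le m/L^2$,
with $z_0=1/\beta$ and
\begin{gather}
\sigma_k-\sigma_l=2\pi\I\,(k-l)(1+o(1)),\qquad \Im\sigma_k=2\pi k+O(1),
\label{Space}\\
|z_k|^m\asymp|1-z_k|\asymp(L+|k|)/m.\label{Depth}
\end{gather}
Its other zeros in the disk satisfy $|z|^{-m}=O(L^2)$.
\end{lemma}

\begin{proof}
Write $z=e^{-\sigma/m}$ and $F=1-z-z^m(1+\eta)$, so that
$|\eta|\le|z|^{m-1}/(1-|z|^{m-1})$. In the half plane $\Re\sigma>\log L$, the
equation $F=0$ is equivalent to
$$
\Phi(\sigma):=\sigma+\log(1-z)-\log(1+\eta)\in2\pi\I\,\Z.
$$
There we have $|z/(1-z)|\le m/\Re\sigma$, and $\eta$ and $d\eta/d\sigma$ are
$o(1)$, the latter by Cauchy's estimate. So $\Phi'=1+o(1)$. Thus
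$\Phi(\sigma)=2\pi\I\,k$ has at most one solution $\sigma_k$, and the solutions
satisfy (\ref{Space}). Since $\Re\sigma_k\le\sigma_0=m\log\beta\sim L$, those
with $|\Im\sigma_k|\le\pi m$ satisfy
$$
|z_k|^m\sim|1-z_k|\asymp|\sigma_k|/m\asymp(L+|k|)/m.
$$
This proves (\ref{Depth}) and the last assertion. If $\sigma_k$ exists and
$|k|\le m/L^2$, then $\Re\sigma_k\ge2\log L-O(1)$, and Rouch\'e's theorem on
$|\sigma-\sigma_k|\le10$ produces $\sigma_{k\pm1}$. Existence follows by
induction from $k=0$.
\end{proof}

For $J=O(m)$, (\ref{Space}) gives
$\sum_{j\le J}(z_k\bar z_l)^{-j}=O\bigl(m|z_kz_l|^{-J}/(1+|k-l|)\bigr)$.
Expanding the square, we obtain for arbitrary complex $u_k$
\begin{equation}\label{Sieve}
\sum_{1\le j\le J}\Bigl|\sum_ku_kz_k^{-j}\Bigr|^2
=O\Bigl(mL\sum_k|u_k|^2|z_k|^{-2J}\Bigr).
\end{equation}
Let $\chi(k)=1$ if $|k|\le m/L^2$ and $1/z_k$ is a conjugate of $\beta$, and
$\chi(k)=0$ otherwise. Let $\Gamma$ be the set of the remaining conjugates.
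By Lemma \ref{Zeros}, $|\gamma|^m=O(L^2)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{Energy}
With $r=m^{-3/m}$ and $J=O(m)$ we have
$$
\sum_{j\ge1}\frac{r^j\tau_j^2}{j}=O(mL),\qquad
\sum_{1\le j\le J}\Bigl|\sum_{\gamma\in\Gamma}\gamma^j\Bigr|^2\le m^{2+o(1)}.
$$
\end{lemma}

\begin{proof}
The first sum equals $-\sum_{\gamma,\gamma'}\log|1-r\gamma\bar\gamma'|$. As
$|1-x\bar y|\ge|x-y|$ in the unit disk, we have
$|1-r\gamma\bar\gamma'|\ge\sqrt r\,|\gamma-\gamma'|$. The discriminant of
$\beta$ is a non-zero integer, so the sum is at most
$$
-d\log(1-m^{-1/m})-\tfrac12d^2\log r=O(mL).
$$
Next let $L/m\le\delta\le1/10$. Since $e^{-4\delta j}\le r^jm^{-j/m}$ and
$jm^{-j/m}\le m/L$,
$$
\sum_{\gamma,\gamma'}\Re\frac1{1-e^{-4\delta}\gamma\bar\gamma'}
=d^2+\sum_{j\ge1}e^{-4\delta j}\tau_j^2=O(m^2).
$$
All terms on the left are positive, and those with
$|1-\gamma\bar\gamma'|\le\delta$ are $\asymp1/\delta$. So there are
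$O(\delta m^2)$ such pairs. A dyadic summation gives
$$
\sum_{\gamma,\gamma'}\min\bigl(m,|1-\gamma\bar\gamma'|^{-1}\bigr)=O(m^2L).
$$
For $\gamma,\gamma'\in\Gamma$, the modulus of
$\sum_{j\le J}(\gamma\bar\gamma')^j$ is at most $L^{O(1)}$ times this minimum.
The second estimate follows.
\end{proof}

The numbers
$$
a_j=\frac1j\sum_{t\mid j}\mu(t)\tau_{j/t}
$$
are integers, being the exponents in the formal product
$P=\prod_j(1-z^j)^{a_j}$. We compare them with
$\phi_j=j^{-1}\sum_k\chi(k)z_k^{-j}$.

\begin{lemma}\label{Near}
Fix an integer $N\ge1$, put $q=(2N+2)!$, and let $\sum'$ denote summation over
$j\equiv1\pmod q$. Then
$$
\sump_{m\le j\le(N+1)m}|a_j-\phi_j|^2\le m^{o(1)}.
$$
\end{lemma}

\begin{proof}
We first note that $\sum_{1\le i\le X}\tau_i^2\le Xm^{1+o(1)}$ for $X\le m/2$.
For $X\le m/L$ this follows from the first estimate of Lemma \ref{Energy}. For
larger $X$, the second estimate together with (\ref{Sieve}) and (\ref{Depth})
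gives
$$
\sum_{1\le i\le m/2}\tau_i^2\le m^{2+o(1)}+O\Bigl(mL\sum_k\frac m{L+|k|}\Bigr)
\le m^{2+o(1)}.
$$
For $j\equiv1\pmod q$ we have
$$
j(a_j-\phi_j)=\sum_{\gamma\in\Gamma}\gamma^j
+\sum_{t\mid j,\ t>2N+2}\mu(t)\tau_{j/t}.
$$
Lemma \ref{Energy} handles the first term. By the Cauchy--Schwarz inequality
and the divisor bound, the squares of the second term add up to at most
$$
m^{o(1)}\sum_{2N+2<t\le(N+1)m}\ \sum_{1\le i\le(N+1)m/t}\tau_i^2\le m^{2+o(1)}.
$$
Dividing by $j^2\ge m^2$ gives the result.
\end{proof}

\begin{prop}\label{Conj}
Fix $0<\varepsilon<1/2$. If $m$ is large, then $1/z_k$ is a conjugate of
$\beta$ for all $|k|\le m^{1-\varepsilon}$.
\end{prop}

\begin{proof}
Fix $N>1/\varepsilon$, take $q$ as in Lemma \ref{Near}, and write
$\Delta x_j=x_j-x_{j-q}$. For $j\ge m$ we have $\Delta^i(1/j)=O(m^{-1-i})$, and
$1/m=O(|1-z_k|)$. By the Leibniz rule, $\Delta^N\phi_j$ is therefore a sum of
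$N+1$ terms $\lambda(j)\sum_ku_kz_k^{-j}$, where $\lambda(j)=O(1)$ and
$u_k=O(|1-z_k|^N/m)$ is independent of $j$. So for fixed $0<v<1$,
(\ref{Sieve}) and (\ref{Depth}) give
$$
\sum_{Nm\le j\le(N+v)m}|\Delta^N\phi_j|^2
=O\Bigl(\frac Lm\sum_k\Bigl(\frac m{L+|k|}\Bigr)^{2v}\Bigr)
\le m^{\max(0,2v-1)+o(1)}.
$$
We now use Lemma \ref{Near} and the fact that $|x|\le x^2$ for an {\it integer}
$x$, to obtain
\begin{equation}\label{L1}
\sump_{Nm\le j\le(N+v)m}|\Delta^Na_j|\le m^{\max(0,2v-1)+o(1)}.
\end{equation}

Suppose the proposition is false. Since $\chi(0)=1$, there is a sequence of
Parry numbers with $m\to\infty$, and of indices $|k|\le m^{1-\varepsilon}$,
such that $\chi(k)\ne\chi(k+1)$. Passing to a subsequence, we may assume that
$\chi(k+l)$ has a limit $\chi_\infty(l)$ for every $l\in\Z$. The sequence
$\chi_\infty$ is not constant. Put $z=z_k$, so that
$|1-z^q|\asymp|z|^m=O(m^{-\varepsilon})$.

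Choose $0<v_0<v_1<1$ with
\begin{equation}\label{Window}
2v_1-1<\varepsilon v_0,
\end{equation}
and a smooth function $\psi$ with compact support in $(N+v_0,N+v_1)$.
Summation by parts gives
\begin{equation}\label{Parts}
\sump_j(\Delta^Na_j)z^j\psi(j/m)=(1-z^q)^N\sump_ja_jz^j\psi_m(j/m),
\end{equation}
where $\psi_m$ arises from $\psi$ by $N$ applications of
$$
\psi(x)\mapsto\psi(x)-\frac{z^q}{1-z^q}\bigl(\psi(x+q/m)-\psi(x)\bigr).
$$
As $m|1-z^q|\to\infty$, the functions $\psi_m$ and all their derivatives
converge uniformly to those of $\psi$. For large $m$ they are supported in
$(N+v_0,N+v_1)$. By (\ref{L1}) and (\ref{Window}), the left side of
(\ref{Parts}) is $o(|z|^{Nm})$. Hence the sum on the right tends to $0$.
Replacing $a_j$ by $\phi_j$ changes this sum by at most
$m^{1/2+o(1)}|z|^{Nm}=o(1)$, by Lemma \ref{Near}. Thus
\begin{equation}\label{Limit}
\sum_l\chi(k+l)\sump_j e^{(\sigma_{k+l}-\sigma_k)j/m}\,\frac{\psi_m(j/m)}j
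\longrightarrow0.
\end{equation}
For fixed $l$, the inner sum tends to $q^{-1}\int e^{2\pi\I\,lx}\psi(x)\,dx/x$
by (\ref{Space}). For $l\ne0$, the difference $s=\sigma_{k+l}-\sigma_k$
satisfies $m|1-e^{qs/m}|\asymp|l|$ by (\ref{Space}), and $e^s=O(|l|)$ by
(\ref{Depth}). Summing by parts $N+4$ times shows that the inner sum is
$O(l^{-2})$, uniformly in $m$. We may therefore pass to the limit termwise in
(\ref{Limit}).

It follows that the periodic distribution $\sum_l\chi_\infty(l)e^{2\pi\I\,lx}$
vanishes on $(v_0,v_1)$. The intervals allowed by (\ref{Window}) cover
$(0,1/2]$. Since the coefficients are real, the distribution also vanishes on
the reflected intervals, so it is supported on $\Z$. Its Fourier coefficients
$\chi_\infty(l)$ are then a polynomial in $l$. Being bounded, they are
constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $0<\varepsilon<1/4$, $K=\lfloor m^{1-\varepsilon}\rfloor$ and
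$\Theta=2\pi K/m$. The harmonic measure of the arc $|\arg\zeta|\le\Theta$ of
the unit circle, seen from a point $x$ of the disk, is
$$
\omega(x)=\frac\Theta\pi+\frac2\pi\sum_{j\ge1}\frac{\sin j\Theta}j\,\Re x^j\ge0.
$$
By Lemma \ref{Energy} and the Cauchy--Schwarz inequality,
$$
\sum_\gamma\omega(r\gamma)=2Kd/m+O(\sqrt m\,L).
$$
For $|k|\le K$ the point $r/z_k$ is within $O(L/m)$ of $e^{2\pi\I\,k/m}$. The
usual bound for the Poisson kernel gives $\omega(r/z_k)\ge1-O(L/(K-|k|+1))$.
By Proposition \ref{Conj}, the sum above is therefore at least $2K-O(L^2)$,
and
\begin{equation}\label{Deg}
d\ge m-O(m^{1/2+\varepsilon}L).
\end{equation}

If $d\ge m$, the theorem follows from (\ref{m}). If $d<m$ and $m$ is large,
then (\ref{m}) and (\ref{Deg}) give
$$
\beta^d(\beta-1)\ge\beta^{d-m}\ge1-(m-d)L/m\ge1-O(d^{-1/2+2\varepsilon}).
$$
In the remaining cases $d$ is bounded, and it is enough to enlarge $C$.
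\end{proof}

If $1/\beta$ is a conjugate of $\beta$, then the $z_k$ with $|k|\le K$ are
conjugates as well, and the same count gives
\begin{equation}\label{Rec}
d\ge2m-O(m^{1/2+\varepsilon}L).
\end{equation}

\section{Explicit bounds}

We keep the notation $S,F,P,m$, with no restriction on the size of $m$.

\begin{lemma}\label{Simple}
If $S$ is finite and $m>d$, then $(1-z+z^2)P=1-z-z^{d+2}$.
\end{lemma}

\begin{proof}
Let $D=\deg F$ and $G=FP^*/P=\sum g_iz^i\in\Z[z]$. Then $G(1)=F(1)$ and
\begin{equation}\label{Auto}
G(z)G(1/z)=F(z)F(1/z).
\end{equation}
So $\sum g_i(g_i+1)$ has the same value for $G$ as for $F$, namely $2$, and
$g_0g_D=-1$. Hence one of $G$, $G^*$ has the form $H=1-\sum_{s\in S'}z^s$,
with $S'$ a set of positive integers. Comparing coefficients of $z^j$ in
(\ref{Auto}), and writing $[\,\cdot\,]$ for the indicator, we get
\begin{equation}\label{Pairs}
\#\{s\in S'\mid s+j\in S'\}=[j\in S']-[j=1]\qquad(1\le j\le m-2).
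\end{equation}
As $m\ge3$, we have $1\in S'$. Put $W=S'\cap[2,m-2]$. By (\ref{Pairs}), exactly
$\#W$ pairs in $S'$ have difference at most $m-2$, so these are the pairs
$\{1,s\}$ with $s\in W$. If $W$ were non-empty, (\ref{Pairs}) would fail for
$j=\max W$. Thus there is no such pair, and $H\equiv1-z\pmod{z^m}$.

If $H=G$, then $P^*\equiv P\pmod{z^m}$, so $P^*=P$ and $F(\beta)=0$. This is
impossible because $F$ is decreasing on $(0,\infty)$. So $H=G^*$, that is,
$HP^*=F^*P$. We have $F^*\equiv-1-az^{m-1}\pmod{z^m}$ with $a\in\{0,1\}$, and
therefore
$$
P+(1-z)P^*\equiv-az^{m-1}\pmod{z^m}.
$$
The left side has leading term $-z^{d+1}$. As $m\ge d+1$, it equals
$-z^d(z+b)$ with $b\in\{0,1\}$. Reversing this identity gives
$zP^*-(1-z)P=-(1+bz)$, and elimination of $P^*$ yields
$$
(1-z+z^2)P=(1-z)(1+bz)-z^{d+1}(z+b).
$$
Since $P(-1)\ne0$, we must have $b=0$.
\end{proof}

\begin{lemma}\label{Tail}
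Suppose that $S$ is infinite, $P^*\ne P$ and $m\ge d+2$. Then $(c_j)$ ends in
$(10^{p-1})^\infty$ with $m\le p\le2d-1$, and
$P^*\equiv z^tP\pmod{z^p-1}$ for some $t$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\Z$ be the periodic set which eventually agrees with $S$, and
let $p$ be its least period. Write $(1-z^p)F=-PQ$. In $\Z[z]/(z^p-1)$ put
$U=PQ$ and $V=P^*Q$. Then $U=\sum_{s\in\Sigma/p\Z}z^s$, and
$$
V(1)=U(1),\qquad V(z)V(1/z)=U(z)U(1/z),\qquad VP=UP^*.
$$
By the first two identities the coefficients of $V$ satisfy
$\sum v_i(v_i-1)=0$, so $V$ corresponds to a periodic set $\Sigma'\subset\Z$.
By the second, the gaps of $\Sigma'$, like those of $\Sigma$, are at least
$m-1>d$. The third gives an identity of two-sided formal series
$$
\sum_{s\in\Sigma'}z^sP=\sum_{s\in\Sigma}z^sP^*,
$$
in which the summands on either side occupy disjoint intervals $[s,s+d]$.

As $P\ne P^*$, the sets $\Sigma$ and $\Sigma'$ are disjoint. The series has a
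non-zero coefficient at each of their points. So each point of one set lies in
$(s,s+d]$ for some $s$ in the other. Hence the two sets alternate, with steps
at most $d$.

Between two consecutive points of either set, the left end included, the series
has as many non-zero terms as $P$. Consequently, if $s\in\Sigma$ and $s'$ is the
next point of $\Sigma'$, the number of non-zero terms in $[s,s')$ does not
depend on $s$. These are the initial terms of $z^sP^*$, and $s'$ is the position
of the following one. So $t=s'-s$ is constant. Likewise the step $t'$ from
$\Sigma'$ to $\Sigma$ is constant. Thus $\Sigma$ is an arithmetic progression
of difference $p=t+t'\le2d$, and $P^*\equiv z^tP$.

If $p=2d$, then $t=d$ and this congruence forces $P=1+cz^d$, although $\beta$
is a Perron number. Finally, for large $s\in S$ we have
$1/(\beta^p-1)=T^s(1)\le\beta-1$. This means $\beta^{p-1}(\beta-1)\ge1$, so
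$p\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Expl}]
Recall that $\beta\ge\theta_m$. The identity of Lemma \ref{Simple} implies
$\beta=\theta_{d+2}$, and evaluating it at $e^{\pi\I/3}$ gives
$d\equiv3\pmod6$. This proves (1), and also (2) for finite $S$. For infinite
$S$, either $m\le d+1\le2d-1$ or Lemma \ref{Tail} applies.
\end{proof}

We shall use Ljunggren's theorem \cite{Lj}: after removing all cyclotomic
factors from $x^n\pm x^k\pm1$ with $0<k<n$, what remains is irreducible or $1$.

\begin{proof}[Proof of Corollary \ref{Tri}]
The listed cases give $\theta_n$ and $\theta_5$. In any other case put
$a=n-k\ge2$. Then
$$
\beta^a=1+\beta^{-k}<1+\beta^{-1}+\dots+\beta^{1-a}
=\frac1{\beta^{n-1}(\beta-1)},
$$
so $m>n+a\ge d+2$. The trinomial has only one positive root, so $P\ne P^*$.
Suppose $\beta$ is a Parry number. The conclusion of Lemma \ref{Simple} would
give $m=d+2$, so $S$ is infinite. Lemma \ref{Tail} then gives $p>n+a$ with
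$P^*\equiv z^tP$. The quotient $(1-z^a-z^n)/P$ is a product of cyclotomic
polynomials other than $z-1$, and so equals its own reversal. Hence
$$
z^n-z^k-1\equiv z^t(1-z^a-z^n)\pmod{z^p-1}.
$$
This forces $t\equiv n$, and then $n+a\equiv0$ or $k\pmod p$. Both are
impossible because $0<k<n+a<p$.
\end{proof}

\section{A generalization}

We turn to the family proposed in \cite{Ak}, with no assumption on signs or
irreducibility.

\begin{theorem}\label{Gen}
Let $f,g\in\Z[x]$ be non-zero. For $n$ in an infinite set let $\alpha_n>1$ be a
root of $x^nf(x)-g(x)$, and assume $\alpha_n\to1$. For all large $n$,
$\alpha_n$ is a Parry number if and only if
\begin{equation}\label{Form}
\frac{g(x)}{f(x)}=x^e\left(\frac{x^j+x-1}{x-1}\right)^k
\end{equation}
with integers $e$, $j\ge0$, $k\ge1$ such that $k$ divides $n-e$.
\end{theorem}

\begin{proof}
Assume (\ref{Form}) and put $p=(n-e)/k$. If $j=0$, then $\alpha_n=\theta_p$. If
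$j\ge1$, then $10^{p-j-1}(10^{p-1})^\infty$ represents $1$ in base $\alpha_n$.
This word is lexicographically larger than all its proper shifts, so it is the
greedy expansion \cite{Pa}.

Conversely, let $\beta=\alpha_n$ be a Parry number for infinitely many $n$. It
suffices to prove the condition along a subsequence of any such set of $n$,
and we pass to subsequences freely. Put $\rho=1/\beta$.

\smallskip
{\it Reduction.} After shifting $n$ by a constant, the equation reads
$\rho^n=w(\rho)$. Here $w=A/B$, with $A,B$ coprime in $\Z[z]$ and
$A(0)B(0)\ne0$. We have $d\le n+O(1)$, and $d\to\infty$ because only finitely
many Perron numbers below $2$ have a given degree. By Theorem \ref{Main},
$\rho^n\to0$, so $A(1)=0$. If $w=w_1^\ell$ in $\Q(z)$ for a prime $\ell$
dividing infinitely many $n$, we replace $(w,n)$ by $(\pm w_1,n/\ell)$. This
lowers the order of $w$ at $1$, so we may assume it no longer happens. It is
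then enough to prove
\begin{equation}\label{Goal}
w=1-z\qquad\text{or}\qquad w=\frac{1-z}{1+z^h-z^{h+1}}\quad(h\ge0).
\end{equation}
These correspond to $j=0$ and $j=h+1$ in (\ref{Form}).

A theorem of Schinzel, in the form of \cite{FFK}, says that for large $n$
the polynomial $A-z^nB$, with its reciprocal irreducible factors removed, is
irreducible or $\pm1$. The only exceptions occur when $AB$ is an $\ell$-th
power for a prime $\ell\mid n$, or when $-AB$ is $4$ times a fourth power.
The first has been excluded, and the second contradicts $w(\rho)>0$. Zeros of
reciprocal factors lie in the finite set where $w(z)w(1/z)=1$, and a number
which is not a root of unity is a zero of $A-z^nB$ for at most one $n$
(cf.\ \cite{SSS}). Thus for large $n$, $A-z^nB$ is $\pm P$ times cyclotomic
polynomials. As $\beta$ is a unit, $A(0)$ and the leading coefficient of $B$
are $\pm1$.

By Hurwitz's theorem, zeros of $P$ converge to each zero of $A$ in $|z|<1$ and
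to each zero of $B$ in $|z|>1$. Now take a small closed arc of the unit circle
on which $|w|\ne0,1,\infty$. Solving $\log z-n^{-1}\log w(z)\in2\pi\I\,\Z/n$
gives a chain of $\asymp n$ zeros of $P$ running along the arc at distance
$O(1/n)$. Consecutive zeros have ratio $\exp(2\pi\I/n+O(n^{-2}))$.

\smallskip
{\it The first digits.} Write $S=\{1<s_1<s_2<\cdots\}$, so $s_1=m$. Put
$u_1=1-z$. Suppose that $u_i$ is a non-zero rational function, independent of
$n$, which agrees with $1-z-\sum_{l<i}z^{s_l}$ at the zeros of $P$. Then
$u_i(\rho)\ne0$, so $s_i$ exists, and
\begin{equation}\label{Rem}
|u_i(z)z^{-s_i}-1|\le\frac{|z|^{m-1}}{1-|z|^{m-1}}\qquad(P(z)=0,\ |z|<1).
\end{equation}
In particular $\rho^{s_i}\sim u_i(\rho)$. So $s_i/n$ tends to the ratio of the
orders of $u_i$ and $w$ at $1$, and $m\asymp n$.

Choose a fixed arc near $1$, free of zeros and poles of $u_i$, on which $|w|$
is so small that the right side of (\ref{Rem}) is at most $1/2$ along the
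chain. Write $s_i=qn+e$ with $|e|\le n/2$. Along the chain the argument of
$u_iz^{-s_i}$ stays in $[-\pi/6,\pi/6]$, and each step changes it by
$-2\pi e/n+O(1/n)$. There are $\asymp n$ steps, so $e=O(1)$. We may take $q$
and $e$ constant and define $u_{i+1}=u_i-z^ew^q$. Also $u_i\sim w^q$ as
$z\to1$. For $i=1$ this forces $q=1$. We conclude that $m=n+O(1)$, that
$w\sim1-z$, and that
\begin{equation}\label{One}
\text{each non-zero $u_i$ is asymptotic to a power of $1-z$ as $z\to1$.}
\end{equation}

By (\ref{Rem}) with $i=1$, the polynomial $A$ has no zero in $|z|<1$. Letting
$n\to\infty$ along the chains gives $|1-z|\le|w|/(1-|w|)$ at the points of the
circle where $0<|w|<1$. So $A/(1-z)$ has no zero in the closed disk. Its
constant term is $\pm1$, so it is constant. Changing signs if necessary,
\begin{equation}\label{B}
A=1-z,\qquad B(1)=1,\qquad |B(z)|\le1+|1-z|\quad(|z|=1).
\end{equation}

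\smallskip
{\it First case: $B$ has no zero in $|z|>1$.} By Kronecker's theorem $B$ is a
product of cyclotomic polynomials, and $B(1)=1$ excludes $z\pm1$. With
$\deg B=2b$ and $\eta=(1-z)^2/z$, we can write
$$
z^{-b}B=\prod_{l=1}^b(1+\kappa_l\eta),\qquad\kappa_l>0,\quad\prod\kappa_l=1.
$$
Suppose $b\ge1$. For large $n$ we have $1<\rho^{-b}B(\rho)<1/\rho$, so the
greedy algorithm gives $m=n+b$ and $u_2\sim(\sum\kappa_l)(1-z)^3$. As
$\sum\kappa_l\ge b$, (\ref{One}) forces $b=\kappa_1=1$. Put
$y=zw=(1-z)/(1+\eta)$, so that $y(\rho)=\rho^m$. Then
$u_2=y\eta=z^{-1}y^3(1+\eta)^2$. Hence $s_2=3m-1$ and
$$
u_3=z^{-1}y^3(2\eta+\eta^2)\sim2(1-z)^5,
$$
contrary to (\ref{One}). Thus $B=1$.

\smallskip
{\it Second case: $B(\zeta)=0$ with $|\zeta|>1$.} Let $\Sigma$ be the periodic
subset of $\Z$, possibly empty, which eventually agrees with $S$. For $|z|>1$,
$$
F(z)=1-\sum_{s\in S\setminus\Sigma}z^s+\sum_{s\in\Sigma\setminus S}z^s.
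$$
Let $J$ be the largest exponent in the two sums. Each sum has gaps at least
$m-1$, so $|F(z)-1|\asymp|z|^J$ near $\zeta$. Since zeros of $F$ tend to
$\zeta$, $|J|$ is bounded. If $1\in\Sigma$, then $S\subset\Sigma$ and
$|J-1|\ge m-1$, which is absurd. So $S\setminus\Sigma=\{1\}$. As $m\in\Sigma$,
the largest element of $\Sigma\setminus S$ is $-h$ for some $h\ge0$. Putting
$E=1+z^h-z^{h+1}$, we obtain
$$
|E(z)|\le\frac1{|z|^{m-1}-1}\qquad(P(z)=0,\ |z|>1).
$$
The zeros tending to $\zeta$ show that $h$ is bounded, and we take it constant.

Since $m=n+O(1)$ and $z^n=w(z)$, we have $E=O(|B|)$ along zeros of $P$ tending
to any zero of $B$ in $|z|>1$. The chains give $|E|\le1/(|w|-1)$ on the unit
circle where $1<|w|<\infty$. Hence $E/B$ has no pole in $|z|\ge1$. Every
irreducible factor of $B$ has a zero there, so $B$ divides $E$.

If $h=0$, then $B=E=2-z$. If $h\ge1$, Ljunggren's theorem shows that every zero
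$\xi$ of $E/B$ is a root of unity. Suppose there is one. Then $|1-\xi|=1$, so
$\xi=e^{\pm\pi\I/3}$ and $h\equiv4\pmod6$. As $|E'(\xi)|^2=h^2+h+1\ne0$, we get
$E/B=1-z+z^2$ and $|B(\xi)|^2=(h^2+h+1)/3\ge7$. This contradicts (\ref{B}).
So $B=E$, and (\ref{Goal}) is proved.
\end{proof}

Theorem \ref{Gen} does not cover roots tending to a zero of $f$ greater than
$1$. These include the classical sequences of Salem numbers.

We do not know whether the error term in Theorem \ref{Main} can be removed in
the form $\beta\ge\theta_{d+2}$, valid for every Parry number. By (\ref{Rec})
and Lemmas \ref{Simple} and \ref{Tail}, all but finitely many counterexamples
would have $P\ne P^*$ and an expansion ending in $(10^{p-1})^\infty$ with
$d+3\le p\le2d-1$.

\end{document}
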